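\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbC}{\mathbb C}
\DeclareMathOperator{\Tr}{Tr}

\title[Obstructions at every supertransitivity]{Hexagon and chirality obstructions to subfactor principal graphs at every supertransitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morrison showed that, in a certain family of 3-supertransitive principal graphs, only the Haagerup subfactor avoids a cycle by depth 6. We prove the corresponding theorem at every higher supertransitivity. The exceptions are exactly the Haagerup, Asaeda--Haagerup and extended Haagerup subfactors. With no hypothesis about cycles, we also show that above index 4 a singly valent vertex next to the initial triple point forces the rotational eigenvalue to be $1$, except for the Haagerup and extended Haagerup subfactors.
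\end{abstract}

\maketitle

Let $A\subset B$ be a finite index inclusion of $II_1$ factors. Its principal graph and dual principal graph record how the simple bimodules generated by $X={}_AB_B$ decompose when tensored with $X$ or its dual. Obstructions which rule out a graph using only its first few depths are central to the classification of subfactors of small index \cite{Haa,JMS,AMP}. Most of them constrain the dimensions of vertices. Morrison \cite{Mor} found one which instead forces a hexagon, and suggested that a more conceptual proof might lead to generalizations. His result is the case $n=4$ of our first theorem.

\begin{thmA}
Let $n\geq 4$. Suppose that up to depth $n+1$ the principal graph of a finite index subfactor is
\[
\begin{tikzpicture}[baseline=-2pt,v/.style={fill,circle,inner sep=1.6pt}]
\node[v,label=above:{$0$}] (a) at (0,0) {};
\node[v,label=above:{$1$}] (b) at (1,0) {};
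\node[v,label=above left:{$n-1$}] (c) at (3.2,0) {};
\node[v,label=above:{$P$}] (p) at (4.2,.6) {};
\node[v,label=below:{$Q$}] (q) at (4.2,-.6) {};
\node[v,label=above:{$P'$}] (pp) at (5.2,.6) {};
\node[v,label=below:{$Q'$}] (qq) at (5.2,-.6) {};
\draw (a)--(b) (c)--(p)--(pp) (c)--(q)--(qq);
\draw[dashed] (b)--(c);
\end{tikzpicture}
\]
and that no vertex at depth $n+2$ is adjacent to both $P'$ and $Q'$. Then its standard invariant is that of the Haagerup subfactor ($n=4$), the Asaeda--Haagerup subfactor ($n=6$) or the extended Haagerup subfactor ($n=8$).
\end{thmA}

(All three occur \cite{AH,BMPS}, and their principal graphs satisfy the hypotheses.)

We deduce this from a more general statement. A graph has an \emph{initial triple point at depth $n-1$} if it is a chain up to that depth, and the end of the chain is joined by single edges to exactly two vertices at depth $n$. If one principal graph begins this way, so does the other. The Temperley--Lieb diagrams then have a one-dimensional orthogonal complement in the $n$-box space. Rotation acts there by a root of unity $\omega$, called the chirality.

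\begin{thmB}
Suppose a subfactor of finite index greater than $4$ has an initial triple point at depth $n-1\geq2$, and that its dual principal graph has a singly valent vertex at depth $n$. Let $P,Q$ be the vertices at depth $n$ of the principal graph, with $\dim P\geq\dim Q$.
\begin{enumerate}
\item[(i)] Unless the standard invariant is that of the Haagerup or extended Haagerup subfactor, $\omega=1$ and $\dim P-\dim Q=1$.
\item[(ii)] If the triple point of the principal graph lies on no cycle of length $4$ or $6$, the standard invariant is that of the Haagerup, Asaeda--Haagerup or extended Haagerup subfactor.
\end{enumerate}
\end{thmB}

The graph in Theorem A has norm greater than $2$ and annular multiplicities $*10$. For such a subfactor one of the two graphs has a singly valent vertex at depth $n$ (see \cite{Haa}, \cite[Theorem 5.1.11]{Jon12} and \cite[\S3.2]{MPPS}), and here it must be the dual graph. So Theorem A follows from Theorem B(ii).

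Under the hypotheses of Theorem B, the triple-single obstruction \cite{MPPS} says that $\dim P-\dim Q\leq 1$. Snyder \cite{Sny}, extending Jones \cite{Jon12}, proved that $r=\dim P/\dim Q$ satisfies
\[
r+r^{-1}=2+\frac{2+\omega+\omega^{-1}}{[n][n+2]},
\]
and Penneys \cite{Pen} generalized this formula further. The formula leaves about $n/4$ possible values of $r$ at each index. Part (i) removes all but one of them: the triple-single inequality is an equality, with two exceptions.

We do not classify the remaining case, in which $\omega=1$ and there is a short cycle, and we do not bound $n$ there. That case contains the group-subgroup subfactors $S_{k-1}\subset S_k$ for all $k\geq5$, so the hypothesis on cycles cannot be dropped.

Our calculations are by hand, and reduce both parts of Theorem B to index at most $5$. We then use the computer-assisted classification in that range \cite{JMS}. It says that, up to duality, an irreducible subfactor with index in $(4,5]$ and principal graph other than $A_\infty$ has the standard invariant of the Haagerup, extended Haagerup, Asaeda--Haagerup, $3311$ or $2221$ subfactor, or of one of five group-subgroup subfactors of index $5$. Four of these have an initial triple point at depth at least $2$:
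\begin{itemize}
\item Haagerup and extended Haagerup, with $\omega=-1$;
\item Asaeda--Haagerup, with $\omega=1$;
\item $S_4\subset S_5$, with $\omega=1$ and a hexagon through the triple point.
\end{itemize}

We do not use the graph planar algebra. We continue Jones' method of quadratic tangles \cite{Jon12} into the $(n+2)$- and $(n+3)$-box spaces. Let $S$ be the lowest weight $n$-box. The argument has three steps.
\begin{itemize}
\item The singly valent vertex lets us simplify two copies of $S$ joined by $n-1$ strands. Doing so in two ways in a row of three copies gives a recurrence for the rotations $T_j$ of two copies joined by $n-2$ strands (\S\ref{sec:prelim}).
\item When $\omega\neq1$, this recurrence and the periodicity of $T_j$ force the index below $5$ (\S\ref{sec:not1}).
\item When $\omega=1$, the absence of short cycles gives a further recurrence, for two copies joined by $n-3$ strands. Above index $5$, a linear functional built from the principal graph shows that it is incompatible with their odd period $n+3$ (\S\ref{sec:is1}).
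\end{itemize}
Rows of two and three copies of $S$ appear in the jellyfish relations of \cite{BMPS}, and the idea of turning the shape of a principal graph into skein relations is used in \cite{BP,Pen}.

\section{Preliminary calculations}\label{sec:prelim}

We assume the hypotheses of Theorem B and work in the planar algebra $\cP$ of the subfactor. The index is $\delta^2$, where $\delta=q+q^{-1}$ and $q>1$. Put
\begin{gather*}
[k]=\frac{q^k-q^{-k}}{q-q^{-1}},\qquad \{k\}=q^k+q^{-k},\qquad D=\delta^2-4,\\
\kappa=([n][n+2])^{-1/2},\qquad m=n+2,\qquad M=n+3.
\end{gather*}
We freely use $[a]\{b\}=[a+b]+[a-b]$ and $\{a\}\{b\}\pm D[a][b]=2\{a\pm b\}$.

Products are vertical, with the first factor on top, and $1_i$ denotes $i$ vertical strands. The Temperley--Lieb generators satisfy $e_i^2=\delta e_i$. We abbreviate the Jones--Wenzl idempotent $f^{(k)}$ to $f$ when its size is clear. The inner product is $\Tr(x^*y)$, and $\dim p=\Tr p$ for a projection $p$.

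Number the boundary regions of a $k$-box clockwise modulo $2k$, with $0$ on the left and $k$ on the right. The box lies in $\cP_{k,+}$, which corresponds to the principal graph, if region $0$ is unshaded. A \emph{cup at $j$} is a string joining the two boundary points next to region $j$. \emph{Capping at $j$} joins these two points outside the box. Capping at $0$ is the left partial trace $\ell$.

Let $R$ be the singly valent vertex and $\check Q$ the other vertex at depth $n$ of the dual graph. Their dimensions are $[n]/\delta$ and $[n+2]/\delta$. The self-adjoint element
\[
\check S=\kappa\bigl([n+2]R-[n]\check Q\bigr)
\]
is killed by all caps, and $\check S^2=\kappa\{n+1\}\check S+f$. Choose a self-adjoint $S\in\cP_{n,+}$ orthogonal to Temperley--Lieb with $\Tr S^2=\Tr\check S^2=[n+1]$. One click of rotation takes $\check S$ to $\sigma S$ for some $|\sigma|=1$. Taking adjoints shows that it also takes $S$ to $\sigma\check S$, so $\omega=\sigma^2$. Put $s=\sigma+\sigma^{-1}$.

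From now on a \emph{vertex} in a diagram has $2n$ legs and a star in one of its regions. It means $S$ if that region is unshaded and $\check S$ if it is shaded. Moving the star one step clockwise multiplies the vertex by $\sigma$.

Let $\cA$ be the span of the diagrams with at most one vertex, and $\cA_k$ its $k$-box part. Since $\delta>2$, a basis of $\cA_k$ consists of the Temperley--Lieb diagrams and, orthogonal to these, the diagrams made of one vertex and $k-n$ possibly nested cups \cite{Jon01}. Capping, inserting cups and rotating preserve both $\cA$ and its orthogonal complement.

Let $S_{i,j}$ be a vertex starred on the left, with $i$ vertical strands to its left and $j$ to its right, and let $E_{i,j}=fS_{i,j}f$. Every basis diagram other than the identity and the $S_{i,j}$ has a cup on its top or bottom edge. If $y\in\cA_k$ is killed by all caps except those at $0$ and $k$, then $y=fyf$. So $y$ is a combination of $f$ and the $E_{i,j}$, and the coefficient of $E_{i,j}$ is the coefficient of the diagram $S_{i,j}$ in $y$.

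\begin{lem}\label{lem:traces}
We have $[n+1]\ell(E_{1,0})=\{n+1\}S_{0,0}$ and $[n+1]\ell(E_{0,1})=(-1)^nsS_{0,0}$. If $n$ is even, then
\begin{align*}
[m]^2\ell(E_{2,0})&=\delta[2m-1]E_{1,0},\\
[m]^2\ell(E_{1,1})&=s[m-1]E_{1,0}+[2m]E_{0,1},\\
[m]^2\ell(E_{0,2})&=-\delta E_{1,0}+s\delta[m]E_{0,1}.
\end{align*}
\end{lem}
\begin{proof}
Apply the expansion \cite{FK,MorJW}
\[
f^{(k)}=(1\otimes f^{(k-1)})\sum_{u=0}^{k-1}(-1)^u\frac{[k-u]}{[k]}e_1\cdots e_u
\]
above $S_{i,j}$, and its adjoint below. The $(u,v)$ term of $\ell(E_{i,j})$ is the scalar $(-1)^{u+v}[k-u][k-v]/[k]^2$ times $f\,\ell(e_1\cdots e_uS_{i,j}e_v\cdots e_1)f$. The latter vanishes if a cap meets the vertex twice or meets an $f$ twice. Up to exchanging $u$ and $v$, which inverts $\sigma$, its nonzero values are as follows.
\[
\begin{array}{c|llll}
E_{1,0}&(0,0):\delta S_{0,0}&(1,0):S_{0,0}&&\\
E_{0,1}&(n,0):\sigma^{\pm1}S_{0,0}&&&\\
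E_{2,0}&(0,0):\delta E_{1,0}&(1,0):E_{1,0}&(1,1):\delta E_{1,0}&(1,2):E_{1,0}\\
E_{1,1}&(0,0):\delta E_{0,1}&(1,0):E_{0,1}&(1,n{+}1):\sigma^{\pm1}E_{1,0}&\\
E_{0,2}&(n,0):\sigma^{\pm1}E_{0,1}&(n,n{+}1):E_{1,0}&(n{+}1,n{+}1):\delta E_{1,0}&
\end{array}
\]
Summing gives the formulas.
\end{proof}

Join two vertices by a cable of $n-d$ consecutive strands. In the resulting $(n+d)$-box the cable separates two opposite regions $j$ and $j+n+d$, which we call its \emph{sides}. Star both vertices in region $j$, and call the box $x_j$, $T_j$ or $U_j$ according as $d=1$, $2$ or $3$. Moving both stars across the cable changes nothing, so $j$ only matters modulo $n+d$. Capping at a side adds a strand to the cable, and all other caps give zero. Write $x^\pm$ and $T^\pm$ for $x_0$ and $T_0$ with the two shadings. Then $\ell(T^\pm)=x^\mp$ and $\ell(x^-)=S^2$.

The next lemma is essentially known \cite{Jon12,BMPS,Sny,Pen}. We prove it to fix the phases.

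\begin{lem}\label{lem:x}
The number $n$ is even, $\sigma^n=1$, $S^2=\kappa sS+f$, and
\[
x^-=\frac{[n+1]}{[n+2]}f+\kappa[n+1]E_{0,1},\qquad
x^+=\frac{[n+1]}{[n+2]}f+\kappa[n+1]E_{1,0}.
\]
In either element, the diagram with a cup at distance $d\leq n+1$ from the shaded side of the cable, and its star on that side, has coefficient $(-1)^{d-1}\kappa[d]$.
\end{lem}
\begin{proof}
Since $R$ is singly valent, $R\otimes1$ is a minimal projection, so $R\otimes1=\delta Re_nR$. Substitute $R=(\check S+\kappa[n]f^{(n)})/(\kappa\delta[n+1])$ and multiply on both sides by $f^{(n+1)}$. As $\check Se_n\check S=x^-$, this gives the formula for $x^-$. Applying $\ell$ gives $S^2=(-1)^n\kappa sS+f$.

If $n$ were odd, the dual of $R$ would be $P$ or $Q$. Then $\pm S$ would have the same eigenvalues as $\check S$, giving $|s|=\{n+1\}>2$, which is absurd. So $n$ is even. Since $\dim R\neq\dim\check Q$, both are self-dual, and hence $\sigma^n=1$. Rotating $x^-$ by $\pi$ gives the formula for $x^+$.

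Finally, going either way round the boundary, the coefficients $c_d$ satisfy $c_0=0$ and $c_{n+1}=\kappa[n+1]$. Capping at distance $d$ gives $c_{d-1}+\delta c_d+c_{d+1}=0$ for $0<d<n+1$, and these equations determine $c_d$.
\end{proof}

For $m$-boxes, we write $\equiv$ for equality modulo $\cA_m$, and $y^\perp$ for the component of $y$ orthogonal to $\cA_m$. Since the $x_j$ lie in $\cA$, each $T_j^\perp$ is killed by all caps.

\begin{lem}\label{lem:cubic}
If region $j$ is unshaded, then
\[
[n+1](\sigma T_{j-1}-\sigma^{-1}T_{j+1})\equiv\delta(\sigma^{-1}-\sigma)T_j.
\]
\end{lem}
\begin{proof}
Take $j=0$ and consider the following box, drawn with region $0$ at the top and all three stars in it.
\[
\begin{tikzpicture}[baseline=-10pt,v/.style={draw,circle,inner sep=1.5pt}]
\node[v] (a) at (0,0) {$V_1$};
\node[v] (b) at (2,0) {$V_2$};
\node[v] (c) at (4,0) {$V_3$};
\draw (a)--node[above]{\scriptsize $n-1$}(b);
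\draw (b)--node[above]{\scriptsize $n-1$}(c);
\draw (a)--node[left]{\scriptsize $n+1$}(0,-1);
\draw (b)--node[right]{\scriptsize $2$}(2,-1);
\draw (c)--node[right]{\scriptsize $n+1$}(4,-1);
\end{tikzpicture}
\]
Expand the pair $V_1V_2$ by Lemma \ref{lem:x}. A cup with both ends on $V_3$ gives zero. A Temperley--Lieb term, or a cup with neither end on $V_3$, gives an element of $\cA$. Two cups have exactly one end on $V_3$.

The first is in region $0$, at distance $n+1$ from the shaded side. As $\sigma^n=1$, we may star the new vertex in region $-1$, and the star of $V_3$ is one step clockwise from that region. This term is $\kappa[n+1]\sigma T_{-1}$.

The second joins $V_3$ to a free leg of $V_2$, at distance $2$ from the shaded side. The star of the new vertex is $n-1$ steps clockwise from region $0$, so this term is $-\kappa\delta\sigma^{-1}T_0$.

Expanding $V_2V_3$ instead gives the mirror image, $\kappa[n+1]\sigma^{-1}T_1-\kappa\delta\sigma T_0$. Now equate the two answers.
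\end{proof}

\begin{lem}\label{lem:Tann}
The projection of $T^\pm$ onto $\cA_m$ is
\[
\frac{[n+1]}{[n+3]}f+\alpha^\pm(E_{2,0}+E_{0,2})+\beta^\pm E_{1,1},
\]
where
\begin{align*}
\delta\{m\}\alpha^-+s\beta^-&=\kappa[m]^2,& s\delta\alpha^-+\{m\}\beta^-&=0,\\
\delta\{m\}\alpha^++s\beta^+&=0,& s\delta\alpha^++\{m\}\beta^+&=\kappa[m-1][m].
\end{align*}
\end{lem}
\begin{proof}
The projection is killed by all caps except those at $0$ and $m$, is invariant under rotation by $\pi$, and has trace $[n+1]$. So it has the stated form. Its left partial trace is $x^\mp$. Compare the coefficients of $E_{1,0}$ and $E_{0,1}$, using Lemmas \ref{lem:traces} and \ref{lem:x} and the identity $[2m-1]-1=[m-1]\{m\}$.
\end{proof}

\section{When the rotational eigenvalue is $\omega\neq1$}\label{sec:not1}

Both $T^+$ and $T^-$ are $[n+1]/[n-1]$ times a projection equivalent to $f^{(n-2)}$. So they have the same norm, with $\|T^\pm\|^2=[n+1]^2/[n-1]$.

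\begin{lem}\label{lem:lower}
If $\delta^2\geq5$, then $\|(T^-)^\perp\|^2>\frac16\|T^-\|^2$.
\end{lem}
\begin{proof}
The inner product of $T^-$ with $E_{2,0}$ or $E_{0,2}$ is $\Tr\check S^3=\kappa\{n+1\}[n+1]$. Its inner product with $E_{1,1}$ is $\Tr S^3=\kappa s[n+1]$. Lemma \ref{lem:Tann} therefore gives
\[
1-\frac{\|(T^-)^\perp\|^2}{\|T^-\|^2}
=\frac{[n-1]}{[n+3]}+\frac{[n-1][n+2]}{[n][n+1]}\cdot\frac{2\delta^{-1}\{n+1\}\{n+2\}-s^2}{\{n+2\}^2-s^2}.
\]
The first term is less than $q^{-4}<\frac16$, and $[n-1][n+2]<[n][n+1]$. Also
\[
\delta\{n+2\}=(\delta^2-1)\{n+1\}-\{n-1\}>3\{n+1\}.
\]
So the last fraction is largest when $s=0$, where it is less than $\frac23$.
\end{proof}

\begin{lem}\label{lem:not1}
If $\omega\neq1$, then $\delta^2<5$.
\end{lem}
\begin{proof}
Let $\rho$ be the two-click rotation, which is unitary and takes $T_j$ to $T_{j+2}$. Let $t=T_{-1}^\perp\in\cP_{m,+}$, a rotation of $(T^-)^\perp$. By Lemma \ref{lem:cubic},
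\[
[n+1]\,\|(\omega-\rho)t\|=\delta\,|\omega-1|\,\|(T^+)^\perp\|.
\]
On the other hand $\rho^{m/2}t=t$, while $\omega^{m/2}=\omega$ because $\sigma^n=1$. Hence
\[
|\omega-1|\,\|t\|=\|(\omega^{m/2}-\rho^{m/2})t\|\leq c\,\|(\omega-\rho)t\|
\]
with $c=m/2$. When $n=4$ we may take $c=2$, since $\omega=-1$ has distance at least $1$ from every cube root of unity. Dividing by $|\omega-1|$ gives
\[
\|(T^-)^\perp\|\leq\frac{c\,\delta}{[n+1]}\|T^-\|.
\]
The ratio $\delta/[n+1]$ decreases with $\delta$. At $\delta^2=5$, the square of $c\delta/[n+1]$ is $20/121$ for $n=4$ and $80/841$ for $n=6$. It decreases for larger $n$, because $[n+3]>2[n+1]$. Both numbers are less than $\frac16$, so $\delta^2\geq5$ would contradict Lemma \ref{lem:lower}.
\end{proof}

By the classification quoted in the introduction, $\omega\neq1$ therefore occurs only for the Haagerup and extended Haagerup subfactors.

\section{When the rotational eigenvalue is $\omega=+1$}\label{sec:is1}

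Replacing $S$ by $-S$ if necessary, we have $\sigma=1$, and the stars can be omitted. Now $S^2=2\kappa S+f$ and $\Tr S=0$. So $S=a_PP+a_QQ$, where
\[
a_P=\kappa(1-[n+1]),\quad a_Q=\kappa(1+[n+1]),\quad
\dim P=\frac{[n+1]+1}2,\quad\dim Q=\frac{[n+1]-1}2.
\]
In particular $P$ and $Q$ are self-dual. This completes the proof of Theorem B(i).

For the rest of the paper we assume that the triple point of the principal graph lies on no cycle of length $4$ or $6$, and that $\delta^2>5$. By the classification, Theorem B(ii) will follow once we reach a contradiction.

Call a projection $p\in\cP_{k,+}$ \emph{reduced} if $pg=0$ for every $g\in\cA$ drawn with $k$ points at the top and fewer than $k$ at the bottom. For any projection $p\in\cP_{k,+}$, let $p'$ be the largest subprojection of $p\otimes1$ annihilated by $e_k$. The letters $\lambda,\mu$ will range over $\{P,Q\}$. Then
\[
\lambda'=\lambda\otimes1-\frac{[n]}{\dim\lambda}\lambda e_n\lambda\in\cA_{n+1}
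\]
is the sum, with multiplicities, of the neighbours of $\lambda$ at depth $n+1$. In particular it is reduced. Its dimension is $(\{n+1\}\pm\delta)/2$, with the plus sign for $P$. The assumption on cycles says that
\begin{equation}\label{eq:nocycle}
(P'\otimes1)\,\cP_{m,+}\,(Q'\otimes1)=0.
\end{equation}

\begin{lem}\label{lem:reduced}
Let $p\in\cP_{k,+}$ be reduced.
\begin{enumerate}
\item[(a)] It annihilates every basis diagram of $\cA_k$ other than the identity and the $S_{i,j}$. If $i$ is odd, then $pS_{i,j}=-\kappa[n]p$.
\item[(b)] If $p\cA_k\subset\bbC p$, then $p'$ is reduced.
\end{enumerate}
\end{lem}
\begin{proof}
(a) A diagram with a cup on its top or bottom edge factors through some $g$ as in the definition. So does $x^+$, placed on strands $i,\dots,i+n$. Lemma \ref{lem:x} then gives $0=p/[n+2]+\kappa pS_{i,j}$.

(b) An element $g\in\cA$ with $k+1$ points at the top and $k-1$ at the bottom has the form $(y\otimes1)(1_{k-1}\otimes\cup)$ with $y\in\cA_k$. So $p'g$ is a multiple of $p'(1_{k-1}\otimes\cup)=0$. An element with fewer points at the bottom factors through one of these.
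\end{proof}

It follows that $\lambda'\cA_{n+1}\subset\bbC\lambda'$, so $\lambda''$ is reduced. The projection $k_\lambda=\lambda'\otimes1-\lambda''$ is the range projection of the nonzero element $(\lambda'\otimes1)(1_n\otimes\cup)\lambda$, so it is equivalent to $\lambda$. Put $z=P''+Q''$, and let a bar denote rotation by $\pi$.

\begin{lem}\label{lem:flip}
We have $\bar z=z$, and the projections $\lambda''$ and $\overline{\mu''}$ commute. Moreover $T_j\equiv T_{j+2}$ if region $j$ is shaded, and $T_j\equiv T_{j+4}$ if it is unshaded.
\end{lem}
\begin{proof}
The element $\frac{[n]}{[n+1]}x^+$ is a projection equivalent to $f^{(n-1)}$. Comparing dimensions, its complement in $f^{(n+1)}$ is $P'+Q'$. Hence
\begin{equation}\label{eq:decomp}
f^{(n+1)}\otimes1=\tfrac{[n]}{[n+1]}x^+\otimes1+k_P+k_Q+z.
\end{equation}
A reduced projection in $\cP_{m,+}$ lies under the left side and annihilates the first three terms on the right. So $z$ is the largest reduced projection. This description is invariant under rotation by $\pi$, so $\bar z=z$.

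Now $S_{0,2}$ commutes with $z$ and acts on $\lambda''$ by $a_\lambda$. Rotating, $S_{2,0}$ commutes with $z$ and acts on $\overline{\mu''}$ by $a_\mu$. By \eqref{eq:nocycle}, $P''S_{2,0}Q''=0$. Therefore $zS_{0,2}$ and $zS_{2,0}$ commute, and so do their spectral projections.

Equation \eqref{eq:decomp} also shows that $f^{(m)}-z\cong f^{(n-2)}\oplus P\oplus Q$. This object has a commutative endomorphism algebra. Hence $E_{0,2}$ and $E_{2,0}$ commute.

The first congruence in the lemma is Lemma \ref{lem:cubic} with $\sigma=1$. For the second, expand the middle idempotent in $E_{0,2}E_{2,0}=fS_{0,2}fS_{2,0}f$. A term survives only if its arcs are nested around the gap between positions $n$ and $n+1$ at the top, and between positions $2$ and $3$ at the bottom. The identity term gives $fT_{-2}f$. The terms with one or two such arcs give real multiples of $fT_jf$ with $|j|\leq1$. All caps of $T_j$ lie in $\cA$, so $fT_jf\equiv T_j$. Subtracting the adjoint and using $T_1\equiv T_{-1}$ gives $T_2\equiv T_{-2}$.
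\end{proof}

Let $Z_{\lambda\mu}=\lambda''\,\overline{\mu''}$. This is a reduced projection, on which $S_{0,2}$ and $S_{2,0}$ act by $a_\lambda$ and $a_\mu$. By Lemma \ref{lem:reduced}, $Z_{\lambda\mu}'$ is also reduced.

\begin{lem}\label{lem:nonzero}
All four projections $Z_{\lambda\mu}$ are nonzero. If $n\geq6$, so are all four $Z'_{\lambda\mu}$.
\end{lem}
\begin{proof}
The projections $k_P$ and $\overline{k_Q}$ are orthogonal to $z$, and to each other since $P\not\cong Q$. So
\[
\dim Z_{PQ}=\Tr\bigl((P'\otimes1)(1\otimes\overline{Q'})\bigr)=\Tr\bigl(\ell(P')\,\overline{\ell(Q')}\bigr).
\]
By Lemma \ref{lem:reduced}(a), $\ell(\lambda')\check S=-\kappa[n]\ell(\lambda')$, so $\ell(\lambda')$ is a multiple of $\check Q$. Hence
\[
\dim Z_{PQ}=\dim Z_{QP}=\frac{\dim P'\dim Q'}{\dim\check Q}=\frac{\delta D[n]}4.
\]
Subtracting this from $\dim\lambda''=\delta\dim\lambda'-\dim\lambda$ gives $\dim Z_{\lambda\lambda}$, and we find
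\begin{equation}\label{eq:diag}
\delta\dim Z_{\lambda\lambda}-\dim\lambda'=\frac{\delta^2-2}4\bigl(D[n]-2[n-2]\pm2\delta\bigr),
\end{equation}
with the plus sign for $P$. For $n=4$ this gives
\[
\dim Z_{PP}>\dim Z_{QQ}=\delta^2(\delta^4-6\delta^2+6)/4>0.
\]

Let $n\geq6$. Since $D>1$, the right side of \eqref{eq:diag} is positive:
\[
D[n]-2[n-2]>[n]-2[n-2]=D[n-2]-[n-4]>\{n-3\}\geq\{3\}>2\delta.
\]
We also have $\delta\dim Z_{PQ}=\delta^2D[n]/4>(\delta^2-3)[n]/2\geq\dim P'$. So in every case $\delta\dim Z_{\lambda\mu}>\dim\lambda'$. Finally, $Z_{\lambda\mu}\otimes1-Z'_{\lambda\mu}$ is the range projection of $(Z_{\lambda\mu}\otimes1)(1_{n+1}\otimes\cup)\lambda'$. Its dimension is at most $\dim\lambda'$, so $Z'_{\lambda\mu}\neq0$.
\end{proof}

With $\epsilon_P=1$ and $\epsilon_Q=-1$, define a functional on $\cP_{m,+}$ by
\[
\varphi(y)=\frac1{(a_P-a_Q)^2}\sum_{\lambda,\mu}\epsilon_\lambda\epsilon_\mu\frac{\Tr(Z_{\lambda\mu}y)}{\Tr Z_{\lambda\mu}}.
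\]

\begin{lem}\label{lem:phi}
Each $Z_{\lambda\mu}T_j$ is a multiple of $Z_{\lambda\mu}$. The functional $\varphi$ vanishes on $\cA_m$, and $\varphi(T_j)$ is $1$ if $j\equiv2\pmod4$ and $0$ otherwise. Consequently $4$ divides $m$.
\end{lem}
\begin{proof}
Each basis diagram of $\cA_m$ acts on $Z_{\lambda\mu}$ by a scalar which is independent of $\lambda$ or of $\mu$. So $\varphi$ kills it. The reduced projection $Z_{\lambda\mu}$ annihilates $T_0$ and $T_{\pm1}$, while $T_2=S_{2,0}S_{0,2}$ acts on it by $a_\lambda a_\mu$. Lemma \ref{lem:flip} covers all other $j$. Since $T_m=T_0$, we cannot have $m\equiv2\pmod4$.
\end{proof}

Thus $n\geq6$, and we can define a functional $\Phi$ on $\cP_{M,+}$ by the same formula as $\varphi$, with $Z'_{\lambda\mu}$ in place of $Z_{\lambda\mu}$.

Let $\cT$ be the span of the $T_j^\perp$, with either shading. Let $\cB$ be the orthogonal sum of $\cA_M$ and the span of the elements of $\cT$ with one cup inserted. For $M$-boxes, $\equiv$ and $\perp$ will refer to $\cB$.

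\begin{lem}\label{lem:Phi}
The numbers $v_j=-D[M]\{M\}\,\Phi(U_j^\perp)$ satisfy
\[
v_0=2,\qquad v_{\pm1}=\{m\},\qquad v_{\pm2}=\{2m\},\qquad v_{\pm3}=\{m+4\}.
\]
\end{lem}
\begin{proof}
As in Lemma \ref{lem:phi}, $\Phi$ kills $\cA_M$. It kills $U_j$ for $|j|\leq2$, because $Z'_{\lambda\mu}$ is reduced. It kills $U_{\pm3}$, because these are products of $S_{0,3}$ and $S_{3,0}$, and $S_{3,0}$ acts by the constant $-\kappa[n]$.

Next let $Y\in\cT$, and insert a cup at region $k$. If $k\neq0,M$, the cup is on the top or bottom edge, and $\Phi$ gives zero. If $k=0$ we have $1\otimes Y$. By Lemma \ref{lem:flip}, $Y$ is a combination of $T_0$ and $T_{\pm1}$ modulo $\cA_m$, so again $\Phi$ gives zero. If $k=M$, Lemma \ref{lem:phi} shows that $\Phi(Y\otimes1)=\varphi(Y)$. So for $|j|\leq3$ we only need the term of the form $Y\otimes1$ in the projection of $U_j$ onto $\cB\ominus\cA_M$.

An element of $\cB$ is determined by its caps. The caps of this projection are $(T^+)^\perp$ at the shaded side of the cable, $(T^-)^\perp$ at the unshaded side, and zero elsewhere. Write $(T^+)^\perp=Y_++Y_-$, where $Y_\pm=\frac12(T_0^\perp\pm T_2^\perp)$. By Lemma \ref{lem:flip}, $\rho Y_\pm=\pm Y_\pm$, and $\rho$ fixes $(T^-)^\perp$.

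Suppose $W\in\cT$ and $\rho W=\pm W$. Let $W_k$ be $W$ with a cup inserted in its region $k$, numbered so that the cup is at $k$. Then $W_{k+2M}=\pm W_k$. Capping at $k$ takes $W_{k-1},W_k,W_{k+1}$ to one box multiplied by $1,\delta,1$, and kills the other terms. For the signs $+$ and $-$ respectively, the element with cap $W$ at $0$ and all other caps zero is therefore
\[
\sum_{-M<k\leq M}(-1)^k\frac{\{M-|k|\}}{D[M]}W_k,
\qquad\qquad
\sum_{-M<k\leq M}(-1)^k\frac{[M-|k|]}{\{M\}}W_k.
\]
The projection of $U_j$ is a sum of three such elements, each rotated to the appropriate side of the cable. The one built from $(T^-)^\perp$ contributes nothing, since $\varphi(T_i)=0$ for odd $i$.

Let $d$ be the distance from region $M$ to the shaded side of $U_j$. It is even, and $\varphi(\rho^{d/2}Y_+)=\frac12$, while $\varphi(\rho^{d/2}Y_-)=-\frac12(-1)^{d/2}$. Hence
\[
v_j=\tfrac12\bigl(\{M-d\}\{M\}-(-1)^{d/2}D[M-d][M]\bigr).
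\]
For $|j|=0,1,2,3$ we have $d=0,\,m,\,2,\,m-2$. Since $4$ divides $m$, this gives the stated values.
\end{proof}

To find a recurrence for the $U_j$, we need some coefficients in the projection of $T^+$ onto $\cA_m$. Let $c(i,j)$ be the coefficient of the vertex with cups at $i$ and $j$. Let $c(k)=c(-k)$ be the coefficient of the vertex with two nested cups at $k$.

\begin{lem}\label{lem:coeff}
We have
\[
c(-1)-c(3)=\kappa\frac{[m-4]}{[m]},\qquad
c(-1,m-4)-c(3,m)=\kappa\frac{[m-1][m-4]}{[m]}.
\]
\end{lem}
\begin{proof}
For $0\leq i<j\leq m$, put $\gamma(i,j)=(-1)^{i+j}c(i,j)$ if $j-i\geq2$, and put $\gamma(i,i+1)=-c(i)-c(i+1)$. The caps at $1,\dots,m-1$ vanish. Reading off the coefficients of diagrams with one cup gives
\begin{align*}
\delta\gamma(i,j)&=\gamma(i-1,j)+\gamma(i+1,j)&&(i>0,\ j-i\geq2),\\
\delta\gamma(i,j)&=\gamma(i,j-1)+\gamma(i,j+1)&&(j<m,\ j-i\geq2),\\
\delta c(k)&=-\gamma(k-1,k+1)&&(0<k<m).
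\end{align*}
By the first two equations, $\gamma$ is a combination of the four functions $q^{\pm i\pm j}$. The third gives $\delta\gamma(k,k+1)=\gamma(k-1,k+1)+\gamma(k,k+2)$, which leaves only $q^{\pm(i+j)}$ and $\{j-i-1\}$. For these functions the third equation extends to $k=0$ and $k=m$.

The three remaining constants are determined by Lemma \ref{lem:Tann}, which says that
\[
c(0)=c(m)=\alpha^+=-\frac{2\kappa[m-1]}{\delta D[m]},\qquad
c(0,m)=\beta^+=\frac{\kappa[m-1]\{m\}}{D[m]}.
\]
The solution is
\[
\gamma(i,j)=\frac\kappa D\Bigl(\{j-i-1\}-\frac{\{i+j-m\}}{[m]}\Bigr),\qquad
c(k)=\frac\kappa D\Bigl(\frac{\{2k-m\}}{\delta[m]}-1\Bigr).
\]
This gives the first formula.

The caps on the bottom edge show that $(-1)^ic(-i,m-4)$, for $0\leq i\leq m$, satisfies the same three-term recurrence in $i$. Therefore
\[
c(-1,m-4)=-\frac{[m-1]\gamma(0,m-4)+\gamma(m-4,m)}{[m]}=-\frac{\kappa[m-1]\{m-5\}}{D[m]}.
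\]
The second formula now follows from the identity
\[
[m]\{m-4\}-[m-1]\{m-5\}-\{3\}=D[m-1][m-4].\qedhere
\]
\end{proof}

\begin{lem}\label{lem:U}
For every $j$,
\[
[m](U_{j+3}-U_{j-3})+[4](U_{j+2}-U_{j-2})+[m-4](U_{j+1}-U_{j-1})\equiv0.
\]
\end{lem}
\begin{proof}
For an $m$-box $y$, let $L_w(y)$ be the $M$-box obtained by attaching a new vertex to the $n-1$ points between regions $w$ and $w+n-1$. Renumber the boundary so that region $w$ becomes region $0$.

Apply $L_w$ to a basis diagram of $\cA_m$. The result lies in $\cB$ unless the diagram has a vertex and both of its cups have exactly one end on the new vertex. There are three such diagrams, and so
\begin{equation}\label{eq:Lw}
L_w(T^+-(T^+)^\perp)\equiv c(w)U_{-2}+c(w,w+n-1)U_{-1}+c(w+n-1)U_0.
\end{equation}

In $L_3(T^+)$ the new vertex is joined to a single old one by $n-1$ strands. Expand this pair by Lemma \ref{lem:x}. The cups with exactly one end on the third vertex are at distances $n+1$ and $3$ from the shaded side, and they give
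\[
L_3(T^+)\equiv\kappa[m-1]U_{-3}+\kappa[3]U_{-2}.
\]
On the other hand, $L_{-1}(T^+)$ is the following triangle, drawn with region $0$ at the top.
\[
\Delta=\begin{tikzpicture}[baseline=-20pt,v/.style={fill,circle,inner sep=2pt}]
\node[v] (a) at (0,0) {};
\node[v] (b) at (1.8,0) {};
\node[v] (c) at (.9,-1) {};
\draw (a)--node[above]{\scriptsize $1$}(b);
\draw (a)--node[below left]{\scriptsize $n-2$}(c);
\draw (b)--node[below right]{\scriptsize $n-2$}(c);
\draw (a)--node[above]{\scriptsize $n+1$}(-1.1,0);
\draw (b)--node[above]{\scriptsize $n+1$}(2.9,0);
\draw (c)--node[right]{\scriptsize $4$}(.9,-1.7);
\end{tikzpicture}
\]
By Lemma \ref{lem:flip}, $(T^+)^\perp$ is fixed by four clicks of rotation, so $L_{-1}$ and $L_3$ agree on it. Combine this with \eqref{eq:Lw}, Lemma \ref{lem:coeff} and the identity $[3][m]+[m-4]=[4][m-1]$. For some real number $b$ we obtain
\[
\Delta\equiv\frac{\kappa[m-1]}{[m]}\bigl([m]U_{-3}+[4]U_{-2}+[m-4]U_{-1}\bigr)+bU_0.
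\]
The triangle $\Delta$ is self-adjoint, and $U_i^*=U_{-i}$. Subtracting the adjoint proves the relation when region $j$ is shaded. The other case follows because $U_{i+M}=U_i$ and $M$ is odd.
\end{proof}

Finally, put
\[
w_j=[m](v_{j+2}+v_j+v_{j-2})+[4](v_{j+1}+v_{j-1})+[m-4]v_j.
\]
Lemma \ref{lem:U} says that $w_{j+1}=w_{j-1}$ for all $j$. The sequence $w_j$ also has the odd period $M$, so it is constant. But Lemma \ref{lem:Phi} gives
\begin{align*}
w_1-w_0&=[m](v_3-2v_2+2v_1-v_0)+[4](v_2-2v_1+v_0)+[m-4](v_1-v_0)\\
&=2\bigl([2m+4]-[m+4]-[3m]+[2m]\bigr)\\
&=2\,[m/2]\,\bigl(\{3m/2+4\}-\{5m/2\}\bigr),
\end{align*}
which is negative because $m>4$ and $q>1$. This contradiction proves Theorem B(ii), and with it Theorem A.

\end{document}
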